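\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}

\title[A short proof of ill-posedness for compressible Euler]{A short proof of
global ill-posedness for the isentropic system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Chiodaroli, De Lellis
and Kreml: for the planar isentropic Euler system with $p(\rho)=\rho^2$, a
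compression wave can focus into Riemann data which have infinitely many bounded
admissible solutions. In a wedge of space-time our velocities take their values
at the vertices of a regular pentagon, and each rotation of the pentagon gives a
solution. The convex integration is a single explicit iteration in a simplex,
and the algebra consists of three jump relations across one plane.
\end{abstract}

\maketitle

\section{Introduction}

Consider a gas in the plane with density $\rho$, velocity $v$ and pressure
$p(\rho)=\rho^2$. Its isentropic motion is described by the Cauchy problem
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\partial_t\rho+\div_x(\rho v)=0\\
\partial_t(\rho v)+\div_x(\rho v\otimes v+\rho^2\,\id)=0\\
(\rho,v)(\cdot,0)=(\rho^0,v^0)\,.
\end{array}\right.
\end{equation}
For this pressure the specific internal energy is $\varepsilon(\rho)=\rho$. A
bounded weak solution is called \emph{admissible} if
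\begin{equation}\label{eq:energy}
\partial_t E+\div_x\big[(E+\rho^2)v\big]\le 0\,,\qquad
E:=\rho^2+\tfrac12\rho|v|^2\,,
\end{equation}
in a weak sense which includes the initial time, see Definition \ref{d:weak}.

We write $x=(x_1,x_2)$ and study the Riemann data
\begin{equation}\label{eq:riemann}
(\rho^0,v^0)(x)=\begin{cases}(\rho_-,v_-)&\text{if }x_2<0\\
(\rho_+,v_+)&\text{if }x_2>0\,,\end{cases}
\end{equation}
with constant $\rho_\pm$ and $v_\pm$. They are \emph{generated by a classical
compression wave} if they are the limit, as $t\uparrow0$, of a locally Lipschitz
solution on $\R^2\times\,]-\infty,0[$ which depends only on $x_2/t$. The
reflection $(x,t)\mapsto(-x,-t)$ turns such a solution into a rarefaction wave.

Our purpose is to give a simple proof of the main theorem of Chiodaroli,
De Lellis and Kreml \cite{cdk}.

\begin{theorem}\label{t:main}
Let $p(\rho)=\rho^2$. For suitable data \eqref{eq:riemann}, generated by a
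classical compression wave, problem \eqref{eq:euler} has infinitely many bounded
admissible solutions on $\R^2\times[0,\infty[$ with $\inf\rho>0$. One can take
\begin{equation}\label{eq:data}
\rho_-=32\,,\quad v_-=(0,4)\,,\qquad\rho_+=50\,,\quad v_+=(0,0)\,.
\end{equation}
\end{theorem}

As in \cite{cdk}, starting the flow before the wave focuses yields the following.

\begin{corol}\label{c:lip}
For suitable bounded Lipschitz data, problem \eqref{eq:euler} has infinitely many
bounded admissible solutions on $\R^2\times[0,\infty[$ with $\inf\rho>0$. For
$0\le t<1$ they are all equal to the same locally Lipschitz solution.
\end{corol}

\subsection{Convex integration and the Riemann problem}
De Lellis and Sz\'ekelyhidi brought convex integration to the Euler equations in
\cite{dls1}, and in \cite{dls2} they showed that admissible compressible flows
are not unique for certain rough data. The proof of Theorem \ref{t:main} in
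\cite{cdk}, which builds also on the vortex sheet construction of \cite{sz}, has
two parts. The analytic part \cite[Lemma 3.7]{cdk} turns a piecewise constant
``fan subsolution'' into solutions. It combines Baire's theorem and a covering
argument with three results from \cite{dls2}: the computation of a convex hull, a
geometric lemma on segments in that hull, and the existence of potentials. The
algebraic part finds a fan subsolution by solving six equations and four
inequalities \cite[Proposition 5.1]{cdk}.

Later work organized the algebra and extended the theorem to many other Riemann
data, see \cite{ck,km,ma} and, for contact discontinuities, \cite{ks,ho}. The
shortest route to Theorem \ref{t:main} that we know in the literature is that of
Markfelder and Klingenberg \cite{mk}. They list an explicit solution of the ten
algebraic conditions and quote the analytic part.

Here both parts are simplified, and no result is quoted in the proof. Several of
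the ideas have earlier sources. The wedge with one side at rest comes from
\cite{cdk}, and the balancing of a density jump by kinetic energy comes from
\cite{dls2}. Luo, Xie and Xin \cite{lxx} discovered that five velocities suffice
in the plane, and they remarked that this applies to the data of \cite{cdk}. In
particular the \emph{statement} of our Lemma \ref{l:ci} is essentially a case of
\cite[Proposition 1]{lxx}. Our potential is a planar variant of the third order
potentials of \cite[Proposition 4]{dls2}. Iterations which avoid Baire's theorem
are classical, see \cite[Section 5]{dls1} and \cite[Section 4.1]{sz2}, and ours is
modelled on the scalar toy problem in \cite[Section 5.1]{dls3}.

We add two observations. First, in the barycentric coordinates attached to a
regular pentagon, an iteration as simple as that of the toy problem solves the
Euler equations. Second, for the compression wave leading to \eqref{eq:data} the
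subsolution can be taken at rest and isotropic in the wedge.

\section{Ideas of the proof and plan of the paper}

\subsection{Subsolutions}
Think of a gas with density $\rho_1$ whose velocity oscillates evenly among the
vertices of a regular pentagon of radius $r$ centered at $0$. On average its
momentum and its energy flux vanish, while its energy and its effective pressure
are both equal to $\rho_1^2+\frac12\rho_1r^2$. If this number is $\rho_+^2$, all
these quantities agree with those of a gas at rest with density $\rho_+$. The two
gases can then sit side by side along $\{x_2=0\}$, with nothing to check there.

It remains to join the oscillating gas to the state $(\rho_-,v_-)$ across a plane
$\{x_2=-st\}$. The momentum balance determines $s$, the mass balance determines
$\rho_1$, and one verifies that $\rho_1<\rho_+$ and that energy is dissipated.
This is done in Section \ref{s:sub}.

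\subsection{The pentagon}
The oscillations are built in Section \ref{s:ci}. A velocity and a traceless
stress form a point of a $4$-dimensional space, in which the five vertices span a
simplex. The barycentric coordinates $\mu_a$ are the proportions in which the five
velocities are mixed. A plane wave can exchange any two velocities $a,b$, and with
amplitude $\mu_a\mu_b$ it stays in the simplex. We add such waves one after the
other. They are almost orthogonal and their partial sums are bounded, so the
series converges. Hence the amplitudes tend to $0$, and in the limit only one
velocity is left at almost every point. Different pentagons give different
solutions simply because they have no common vertex.

\subsection{The compression wave}
The wave is given by a formula in Section \ref{s:wave}, where we also conclude the
proofs of Theorem \ref{t:main} and Corollary \ref{c:lip}.

\section{Subsolutions}\label{s:sub}

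\subsection{Weak and admissible solutions}
For a scalar quantity $f$ with flux $G$ and prescribed initial value $f^0$, and
for $\varphi\in C_c^\infty(\R^2\times\R)$, set
\[
B_\varphi(f,G):=\int_0^\infty\!\!\int_{\R^2}
\big(f\,\partial_t\varphi+G\cdot\nabla_x\varphi\big)\,dx\,dt
+\int_{\R^2}f^0(x)\,\varphi(x,0)\,dx\,.
\]
We denote by $e_1,e_2$ the standard basis of $\R^2$.

\begin{definition}\label{d:weak}
A pair $(\rho,v)\in L^\infty(\R^2\times[0,\infty[)$ is a \emph{weak solution} of
\eqref{eq:euler} if
\[
B_\varphi(\rho,\rho v)=0\qquad\text{and}\qquad
B_\varphi(\rho v_i,\,\rho v_iv+\rho^2e_i)=0\quad(i=1,2)
\]
for all $\varphi$. It is \emph{admissible} if in addition
$B_\varphi(E,(E+\rho^2)v)\ge0$ for all $\varphi\ge0$. In each case $f^0$ is
computed from $(\rho^0,v^0)$.
\end{definition}

\subsection{An explicit fan subsolution}
From now on the data are those in \eqref{eq:data}. Let
\[
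s:=\frac{241}{32}\,,\qquad\rho_1:=32+\frac{128}{s}=32+\frac{4096}{241}<49\,.
\]
Since $\rho_1<50$, we can define $r>0$ by
\begin{equation}\label{eq:r}
\rho_1^2+\tfrac12\rho_1r^2=2500\,.
\end{equation}
We split $\{t>0\}$ into three regions and define six piecewise constant functions:
\begin{equation}\label{eq:table}
\begin{array}{l|cccccc}
&\rho&m&q_1&q_2&\overline E&F\\ \hline
P_-=\{x_2<-st\}&32&128&1024&1536&1280&9216\\
P_1\,=\{-st<x_2<0\}&\rho_1&0&2500&2500&2500&0\\
P_+=\{x_2>0\}&50&0&2500&2500&2500&0
\end{array}
\end{equation}
The first and the last row list the values of
\[
\rho\,,\quad\rho v_2\,,\quad\rho v_1^2+\rho^2\,,\quad\rho v_2^2+\rho^2\,,\quad
E\,,\quad(E+\rho^2)v_2
\]
at the states $(\rho_-,v_-)$ and $(\rho_+,v_+)$.

Suppose that $f$ and $G=(G_1,G_2)$ are constant in each region, that $G_2$ has the
same value in $P_1$ and $P_+$, and that $f^0=f|_{P_\pm}$ on $\{\pm x_2>0\}$.
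Writing $[f]:=f|_{P_1}-f|_{P_-}$ and integrating by parts, we find
\[
B_\varphi(f,G)=-\big(s[f]+[G_2]\big)\int_0^\infty\!\!\int_\R
\varphi(x_1,-st,t)\,dx_1\,dt\,.
\]
From the table we read
\begin{align*}
s[\rho]+[m]&=s(\rho_1-32)-128=0\,,\\
s[m]+[q_2]&=-128\,s+964=0\,,\\
s[\overline E]+[F]&=1220\,s-9216=-\tfrac{223}{8}<0\,.
\end{align*}
Therefore
\begin{equation}\label{eq:sub}
\begin{gathered}
B_\varphi(\rho,me_2)=B_\varphi(0,q_1e_1)=B_\varphi(m,q_2e_2)=0
\quad\text{for all }\varphi\,,\\
B_\varphi(\overline E,Fe_2)\ge0\quad\text{for all }\varphi\ge0\,.
\end{gathered}
\end{equation}

\subsection{From the subsolution to solutions}
By a \emph{pentagon} we mean the set of the five vertices of a regular pentagon
inscribed in the unit circle of $\R^2$.

\begin{proposition}\label{p:sol}
For every pentagon $\Pi$, problem \eqref{eq:euler} with the data
\eqref{eq:riemann}--\eqref{eq:data} has an admissible solution $(\rho,v)$ such
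that $\rho$ is given by \eqref{eq:table}, $v=v_\pm$ on $P_\pm$, and $v\in r\Pi$
a.e.\ on $P_1$.
\end{proposition}

Let $V$ be the $4$-dimensional Euclidean space of pairs $z=(w,u)$, where
$w\in\R^2$ and $u$ is a symmetric traceless $2\times2$ matrix. For a unit vector
$a$ we set
\[
\hat a:=\big(a,\;a\otimes a-\tfrac12\id\big)\in V\,.
\]
The proposition rests on the following lemma, which is proved in the next section.

\begin{lemma}\label{l:ci}
Let $\Pi$ be a pentagon and let $\Omega\subset\R^2\times\R$ be open. There is a map
$z=(w,u)\in L^\infty(\R^3,V)$ which vanishes outside $\Omega$, belongs to
$\{\hat a:a\in\Pi\}$ a.e.\ in $\Omega$, and satisfies
\begin{equation}\label{eq:lin}
\div_xw=0\,,\qquad\partial_tw+\div_xu=0
\end{equation}
in the sense of distributions on $\R^3$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:sol}]
Take $(w,u)$ from Lemma \ref{l:ci} with $\Omega=P_1$. Set $v:=v_\pm$ on $P_\pm$ and
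$v:=rw$ on $P_1$. Then, a.e.\ in $\{t>0\}$,
\begin{equation}\label{eq:split}
\begin{aligned}
\rho v&=me_2+\rho_1r\,w\,,&\qquad
\rho v\otimes v+\rho^2\id&=\diag(q_1,q_2)+\rho_1r^2u\,,\\
E&=\overline E\,,&(E+\rho^2)v&=Fe_2+(2500+\rho_1^2)\,r\,w\,.
\end{aligned}
\end{equation}
On $P_\pm$ this holds because $(w,u)=0$. On $P_1$ it follows from $|w|=1$,
$w\otimes w=u+\frac12\id$ and \eqref{eq:r}.

The momentum equation involves the pair $(rw,r^2u)$, so the time variable in
Lemma \ref{l:ci} has to be scaled by $r$. Precisely, we apply the lemma to the open
set $\{(x,rt):(x,t)\in P_1\}$, which is $P_1$ written in the scaled time, and we
take as $(w,u)(x,t)$ the value of the resulting map at $(x,rt)$. This pair has the
pointwise properties used in \eqref{eq:split}, and on $\R^3$ it solves
\[
\div_xw=0\,,\qquad\partial_t(rw)+\div_x(r^2u)=0\,.
\]
Since it vanishes for $t\le0$, for every $\varphi\in C_c^\infty(\R^3)$ and $i=1,2$
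we have
\[
\int_0^\infty\!\!\int_{\R^2}w\cdot\nabla_x\varphi=0\,,\qquad
\int_0^\infty\!\!\int_{\R^2}
\big(rw_i\,\partial_t\varphi+r^2ue_i\cdot\nabla_x\varphi\big)=0\,.
\]
Thus, when we insert \eqref{eq:split} in Definition \ref{d:weak}, all the terms
containing $w$ or $u$ drop out. What remains is \eqref{eq:sub}.
\end{proof}

\section{Proof of Lemma \ref{l:ci}}\label{s:ci}

\subsection{Set-up}
For $a\in\Pi$ define an affine function on $V$ by
\[
\mu_a(w,u):=\tfrac15\big(1+2\,a\cdot w+4\,a\cdot ua\big)\,.
\]
If $b\in\Pi$ makes the angle $\theta\in\frac{2\pi}5\mathbb Z$ with $a$, then
\[
\mu_a(\hat b)=\tfrac15(1+2\cos\theta+2\cos2\theta)
=\tfrac15\sum_{j=-2}^2e^{ij\theta}
=\begin{cases}1&\text{if }b=a\\0&\text{if }b\ne a\,.\end{cases}
\]
Hence the five points $\hat a$ are the vertices of a nondegenerate simplex in $V$,
and the $\mu_a$ are its barycentric coordinates. In particular $\sum_a\mu_a=1$. The
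interior of the simplex is the bounded set $S:=\{\mu_a>0\text{ for all }a\in\Pi\}$,
which contains $0$.

Let $X$ be the set of smooth solutions $z:\R^3\to S$ of \eqref{eq:lin} which vanish
outside $\Omega$. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm
and the scalar product of $H:=L^2(\R^3,e^{-|x|^2-t^2}dx\,dt)$, both for scalar and
for $V$-valued maps. The measure is finite, so $X$ is bounded in $H$.

\subsection{Localized plane waves}

\begin{lemma}\label{l:step}
Let $z\in X$, let $a,b\in\Pi$ be distinct, let $\chi\in C_c^\infty(\Omega,[0,1])$,
and set $A:=\chi\,\mu_a(z)\,\mu_b(z)$. There is a sequence $g_N$, converging weakly
to $0$ in $H$, such that $z+g_N\in X$ and $\|g_N\|\ge\frac12\|A\|$ for all large
$N$.
\end{lemma}

\begin{proof}
For $\phi\in C^\infty(\R^3)$ let
$\psi:=\nabla_x^\perp\phi=(-\partial_2\phi,\partial_1\phi)$ and
\[
L\phi:=\big(\Delta_x\psi,\;-\partial_t(D_x\psi+D_x\psi^T)\big)\,.
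\]
Since $\div_x\psi=0$, the map $L\phi$ takes values in $V$ and solves \eqref{eq:lin}.

The vectors $a-b$ and $a+b$ are orthogonal. So there are a unit vector $n$ and
numbers $\kappa,\sigma$ with $a-b=\kappa n^\perp$ and $a+b=2\sigma n$, where
$n^\perp=(-n_2,n_1)$. It follows that
\[
\hat a-\hat b=\kappa\,\big(n^\perp,\;\sigma(n\otimes n^\perp+n^\perp\otimes n)\big)\,.
\]
Setting $\ell:=n\cdot x-\sigma t$, we get $L(\kappa h(\ell))=h'''(\ell)(\hat a-\hat b)$
for every smooth $h:\R\to\R$. The operator $L$ is homogeneous of order three, so by
the Leibniz rule
\begin{equation}\label{eq:wave}
g_N:=L\big(\kappa N^{-3}A\cos(N\ell)\big)=A\sin(N\ell)\,(\hat a-\hat b)+O(1/N)
\end{equation}
uniformly on $\R^3$. Moreover $g_N$ vanishes outside $\operatorname{supp}\chi$. The
Riemann--Lebesgue lemma gives $g_N\rightharpoonup0$ and
$\|g_N\|^2\to\frac12|\hat a-\hat b|^2\|A\|^2$. Since $|\hat a-\hat b|\ge|a-b|>1$, we
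have $\|g_N\|\ge\frac12\|A\|$ for large $N$.

It remains to see that $z+g_N$ takes values in $S$. For $|\tau|\le1$, adding
$\tau A(\hat a-\hat b)$ to $z$ changes only the coordinates $\mu_a$ and $\mu_b$,
which become
\[
\mu_a(z)\big(1+\tau\chi\mu_b(z)\big)>0\qquad\text{and}\qquad
\mu_b(z)\big(1-\tau\chi\mu_a(z)\big)>0\,.
\]
So the values of $z+\tau A(\hat a-\hat b)$, for $(x,t)\in\operatorname{supp}\chi$ and
$|\tau|\le1$, form a compact subset of the open set $S$. By \eqref{eq:wave},
$z+g_N\in X$ for large $N$.
\end{proof}

\subsection{The iteration}
Fix $\chi_k\in C_c^\infty(\Omega,[0,1])$ converging pointwise to $1$ on $\Omega$. Let
$(a_k,b_k)$ run periodically through the ten pairs of distinct points of $\Pi$. Start
from $z_0:=0\in X$. Given $z_0,\dots,z_k\in X$, Lemma \ref{l:step} with $N$ large
provides $z_{k+1}\in X$ such that
\begin{align}
\|z_{k+1}-z_k\|&\ge\tfrac12\|\chi_k\,\mu_{a_k}(z_k)\,\mu_{b_k}(z_k)\|\,,
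\label{eq:gain}\\
|\langle z_{k+1}-z_k,z_j\rangle|&\le2^{-k}\qquad\text{for }j=0,\dots,k\,.
\label{eq:orth}
\end{align}
Set $d_k:=\|z_k\|^2-2^{2-k}$. For $j<l$, \eqref{eq:orth} gives
\[
\|z_l-z_j\|^2=\|z_l\|^2-\|z_j\|^2-2\sum_{k=j}^{l-1}\langle z_{k+1}-z_k,z_j\rangle
\le d_l-d_j\,.
\]
The bounded sequence $d_k$ is thus nondecreasing, hence convergent. By the same
inequality $z_k$ converges in $H$ to some $z$. This limit takes values in
$\overline S$, vanishes outside $\Omega$ and solves \eqref{eq:lin}.

Finally, fix one of the ten pairs $(a,b)$ and let $k\to\infty$ in \eqref{eq:gain}
along the indices with $(a_k,b_k)=(a,b)$. The left hand side tends to $0$, so
$\mu_a(z)\mu_b(z)=0$ a.e.\ in $\Omega$ by dominated convergence. Hence at almost every
point of $\Omega$ only one barycentric coordinate of $z$ is nonzero, which means that
$z$ is one of the vertices $\hat a$. \qed

\section{The data are generated by a compression wave}\label{s:wave}

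\begin{lemma}\label{l:wave}
For $t<0$ define
\[
c:=\min\Big\{10,\;\max\Big\{8,\;\frac13\Big(20-\frac{x_2}t\Big)\Big\}\Big\}\,,\qquad
\rho:=\frac{c^2}2\,,\qquad v:=(0,\,20-2c)\,.
\]
Then $(\rho,v)$ is bounded, $\rho\ge32$, and $(\rho,v)$ is Lipschitz on
$\{t\le-\delta\}$ for every $\delta>0$. It solves the differential equations in
\eqref{eq:euler} and satisfies \eqref{eq:energy} with equality. As $t\uparrow0$ it
converges a.e.\ to the data \eqref{eq:riemann}--\eqref{eq:data}.
\end{lemma}

\begin{proof}
We have $c=8$ for $x_2\le4|t|$ and $c=10$ for $x_2\ge10|t|$, and these two values give
the states \eqref{eq:data}. In between, $20-3c=x_2/t$. The bounds, the Lipschitz
property and the convergence follow. Since $c$ is a function of $x_2/t$, we also get
$R:=\partial_tc+(20-3c)\,\partial_2c=0$ a.e. Hence
\[
\partial_t\rho+\partial_2(\rho v_2)=cR=0\,,\qquad
\partial_tv_2+v_2\,\partial_2v_2+2\,\partial_2\rho=-2R=0\,.
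\]
By the chain rule for Lipschitz functions, these two equations imply the conservation
of momentum and of energy.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t:main} and Corollary \ref{c:lip}]
By Lemma \ref{l:wave} the data \eqref{eq:data} are generated by a classical compression
wave. For each pentagon, Proposition \ref{p:sol} gives a bounded admissible solution
with $\rho\ge32$. There is a continuum of pentagons and any two of them are disjoint, so
the corresponding velocities differ a.e.\ in $P_1$. This proves the theorem.

For the corollary, extend each of these solutions to $-1\le t<0$ by the wave of Lemma
\ref{l:wave}. Integrate the conservation laws of the wave by parts on
$\R^2\times[-1,-\delta]$ and let $\delta\downarrow0$. The resulting boundary terms at
$t=0$ are exactly the initial terms in Definition \ref{d:weak}. So the extended pairs
are admissible solutions on $\R^2\times[-1,\infty[$, all with the same Lipschitz data at
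$t=-1$. A translation in time concludes the proof.
\end{proof}

\begin{remark}
The method also covers the particular data used in \cite{cdk}, although this is not
needed above. Up to a Galilean transformation they are $\rho_-=1$, $v_-=(0,2\sqrt2)$,
$\rho_+=4$, $v_+=0$. For them the isotropic choice violates the energy inequality, so we
borrow from \cite{mk} the values
\[
s=\tfrac7{2\sqrt2}\,,\qquad\rho_1=\tfrac{15}7\,,\qquad r^2=\tfrac{712}{105}\,,\qquad
u_*=\tfrac{203}{712}\diag(-1,1)\,.
\]
If $a$ makes the angle $\theta$ with $e_2$, then
$5\mu_a(0,u_*)=1+\frac{203}{178}\cos2\theta$. Since $\cos\frac{4\pi}5>-\frac{178}{203}$,
we have $(0,u_*)\in S$ for every pentagon with a vertex close to $e_2$. Section
\ref{s:ci} then applies with $(0,u_*)$ in place of $0$, both as the starting point and
as the value outside $\Omega$. The rows of \eqref{eq:table} become
\[
(1,2\sqrt2,1,9,5,12\sqrt2)\,,\qquad
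\big(\tfrac{15}7,0,\tfrac{54}7,16,\tfrac{83}7,0\big)\,,\qquad(4,0,16,16,16,0)\,,
\]
and the three jump relations hold with equality. The proof of Proposition \ref{p:sol}
goes through with $u-u_*$ and $\frac{83}7$ in place of $u$ and $2500$ in
\eqref{eq:split}.
\end{remark}

\end{document}
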